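\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\M}{\widetilde{M}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Lu}{\mathrm{L}_u}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{pr}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

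\title{\textbf{On completeness of compact plane waves and locally symmetric pp-waves of signature $(2,n)$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every compact plane wave of signature $(2,n)$ is geodesically complete. In particular, so is every compact manifold locally isometric to a symmetric rank $1$ pp-wave of signature $(2,n)$. Hanounah obtained the latter statement for Kleinian manifolds of dimension $4$; we remove both the Kleinian hypothesis and the restriction on the dimension. The main step is a completeness theorem for codimension one foliations with flat, possibly degenerate, Lorentz leaves. It also proves Markus's conjecture, in all dimensions and without a Kleinian hypothesis, for the affine geometry of the lightlike leaves and for its dual.
\end{abstract}

\tableofcontents

\section{Introduction}

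Let $M$ be a compact pseudo-Riemannian manifold, locally isometric to a simply connected symmetric space $\X$. If $M$ is geodesically complete, then it is a quotient of $\X$ and can be studied through discrete subgroups of $\Isom(\X)$. Beyond Lorentz signature, completeness has mostly been established for manifolds already known to be \emph{Kleinian}, that is, quotients of a domain of $\X$ by a discrete group acting freely and properly, up to a finite cover. This paper treats a class of spaces of index $2$ without that assumption. Manifolds are smooth, connected and without boundary, and $n\geq 2$.

\subsection{Brief history}
In Lorentz signature, compactness implies completeness for flat metrics (Carri\`ere \cite{Car}), for constant curvature (Klingler \cite{Kli}), for pp-waves (Leistner and Schliebner \cite{LS}), in the presence of a parallel lightlike vector field (Mehidi and Zeghib \cite{MZ}), and for locally symmetric metrics (Allout and Hanounah \cite{AH}).

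In higher index, Tholozan \cite{Tho} proved that compact Kleinian flat Hermite--Lorentz manifolds are complete. Diaf, Galiay and Hanounah did the same for Kleinian flat manifolds of signature $(2,2)$ \cite{DGH1}. They also treated Kleinian affine manifolds with parallel volume whose holonomy is virtually solvable, or has its linear part in a semisimple group of real rank one \cite{DGH2}.

The closest work to ours is that of Hanounah \cite{H} on compact locally symmetric rank $1$ pp-waves of signature $(2,n)$. He proves completeness in two cases: when $n=2$ and the manifold is Kleinian \cite[Theorem 1.5]{H}, and when the transition maps lie in the transvection group \cite[Theorem 1.6]{H}. The Kleinian case with $n>2$ is left open in \cite[Subsection 1.4]{H}.

\subsection{Plane waves and symmetric pp-waves of signature $(2,n)$}

\begin{defi}
A \emph{pp-wave} is a pseudo-Riemannian manifold $(M,g)$ with a parallel lightlike vector field $V$ such that the leaves of $V^\perp$ are flat for the induced connection. It is a \emph{plane wave} if moreover its curvature satisfies $\nabla_XR=0$ for all $X\in V^\perp$. A simply connected symmetric pp-wave has \emph{rank $1$} if $V$ is its only parallel lightlike vector field up to scale.
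\end{defi}

Our main result is the following.

\begin{theorem}\label{thm:symmetric}
Let $M$ be a compact manifold locally isometric to a symmetric rank $1$ pp-wave of signature $(2,n)$. Then $M$ is geodesically complete. For $n=2$, ``rank $1$'' can be replaced by ``non-flat''.
\end{theorem}

We deduce it from a statement which does not require local symmetry, or even local homogeneity.

\begin{theorem}\label{thm:plane}
Let $(M,g,V)$ be a compact pp-wave of signature $(2,n)$.
\begin{enumerate}
\item The leaves of $V^\perp$ are complete, and the universal cover of $M$ is isometric to $\R\times\R^{1,n-1}\times\R$ with a metric
\begin{equation}\label{eq:brinkmann}
2\,du\,dv+\la dx,dx\ra+H(u,x)\,du^2 .
\end{equation}
\item If $M$ is a plane wave, then it is geodesically complete.
\end{enumerate}
\end{theorem}

For instance, every compact flat manifold of signature $(2,n)$ with a parallel lightlike vector field is complete.

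\begin{remark}
Our definition of rank $1$ is the property stated in the abstract of \cite{H} and used in its proofs. The wording of \cite[Definition 1.2]{H} asks only that the pp-wave structure be unique. For $n=2$, Theorem \ref{thm:symmetric} covers both readings. For general $n$, our proof applies to every symmetric pp-wave, decomposable or not, whose Jacobi operator (Subsection \ref{sub:curv}) is not nilpotent. It applies to the other ones whenever $V$ descends to a finite cover of $M$.
\end{remark}

\subsection{Applications}

\subsubsection{On Markus's conjecture}
Markus conjectured that a compact flat affine manifold with parallel volume is complete. We obtain the following cases.

\begin{theorem}\label{thm:markus}
Let $k\geq0$, and let $N$ be a compact flat affine manifold whose linear holonomy lies in one of the two groups
\[
\left\{\begin{pmatrix} I_k&\star\\ 0&A\end{pmatrix}\right\},\qquad
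\left\{\begin{pmatrix} I_k&\star&\star\\ 0&A&\star\\ 0&0&1\end{pmatrix}\right\},\qquad A\in \mathrm{O}(1,n-1).
\]
Then $N$ is complete.
\end{theorem}

For the first group, the case $k=0$ is Carri\`ere's theorem. The case $k=1$ is the geometry $(\Lu(1,n-1),\R^{n+1})$ of the lightlike leaves. Its Kleinian version is proved for $n=2$ in \cite[Theorem 1.8]{H}, and is proposed there as a problem for $n>2$. The second group with $k=0$ gives the dual geometry. For it, Hanounah and Mehidi \cite{HM} proved that the developing map is injective, and obtained completeness when the fundamental group is virtually solvable. Further results in dimension $3$ are attributed in \cite{DGH2} to \cite{H3}, so we claim no novelty for Theorem \ref{thm:markus} in that dimension.

Tomanov \cite[Theorem 1.2]{Tom} proved that a group of affine transformations acting properly and cocompactly on affine space is virtually solvable, provided it lies in a real algebraic group whose simple Levi factors have real rank at most one. This applies to the groups above, and so already answers \cite[Question 1.12]{H}, which concerns complete manifolds. With Theorem \ref{thm:markus} it gives:

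\begin{cor}
Every manifold as in Theorem \ref{thm:markus} has a virtually solvable fundamental group.
\end{cor}

\subsubsection{Classification and dynamics in dimension $4$}
Complete manifolds are Kleinian. Hence the Kleinian hypothesis can also be dropped from the classification of compact models of the hyperbolic oscillator group \cite[Theorem 1.9]{H}, and from the equicontinuity theorem for the parallel flow \cite[Theorem 1.11]{H}.

\subsection{Open questions}
A parallel lightlike vector field does not by itself force completeness in index $2$: consider the product of a Clifton--Pohl torus and a flat Lorentz torus. For a pp-wave which is not a plane wave, we do not control the geodesics transverse to $V^\perp$.

\begin{question}
Is every compact pp-wave of signature $(2,n)$ geodesically complete?
\end{question}

\subsection{Organization of the article}
Section \ref{sec:prelim} introduces the foliations we work with. In Section \ref{sec:leaves} we show that their leaves develop injectively, onto domains bounded by at most two parallel hyperplanes. Section \ref{sec:complete} excludes these hyperplanes. The three theorems above are proved in Section \ref{sec:proofs}.

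\section{Foliated structures and pp-waves}\label{sec:prelim}

\subsection{Notation}
Let $E=\R^{1,n-1}$ be time-oriented Minkowski space, with product $\la\cdot,\cdot\ra$ of signature $(-,+,\dots,+)$. We write $I^+(p)$ and $I^-(p)$ for the open future and past cones of $p\in E$, and $J^\pm(p)$ for their closures. Let $\HH$ be the set of future unit timelike vectors. Each $T\in\HH$ defines a Euclidean norm
\[
|\xi|_T^2=\la\xi,\xi\ra+2\la\xi,T\ra^2 .
\]
We have $|T|_T=1$, and $|\xi|^2_T=\la\xi,\xi\ra$ for $\xi\in T^\perp$. We fix one of these norms and denote it by $\|\cdot\|$. It satisfies $\max_{\|\xi\|\le1}\la\zeta,\xi\ra=\|\zeta\|$.

\subsection{Foliated geometric structures}

\begin{defi}\label{def:foliation}
A \emph{flat Lorentz foliation of nullity $k\geq0$} on a manifold $M$ is a foliation $\FF$ with the following data, all smooth on $M$:
\begin{itemize}
\item a flat torsion-free connection along the leaves;
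\item a symmetric bilinear form $h$ on $T\FF$, parallel along the leaves;
\item vector fields $V_1,\dots,V_k$, parallel along the leaves, which form a basis of the radical $\mathcal R$ of $h$ at each point.
\end{itemize}
We require that $h$ have signature $(1,n-1)$ on the \emph{screen bundle} $\cE=T\FF/\mathcal R$.
\end{defi}

For $k=1$, this is the tangential $(\Lu(1,n-1),\R^{n+1})$-geometry of \cite{HM,H}. The universal cover $L$ of a leaf has an affine developing map
\begin{equation}\label{eq:leafdev}
(x,v):L\to E\times\R^k,\qquad h=\la dx,dx\ra,\qquad dv_i(V_j)=\delta_{ij}.
\end{equation}
The leaf is geodesically complete if and only if this map is bijective. For closed leaves we will use the following result.

\begin{fact}[Goldman--Hirsch \cite{GH}]\label{fact:GH}
The affine holonomy of a compact flat affine manifold with parallel volume preserves no proper nonempty affine subspace.
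\end{fact}

\subsection{Curvature of a pp-wave}\label{sub:curv}
Let $(M,g,V)$ be a pp-wave of signature $(2,n)$. The one-form $\eta=g(V,\cdot)$ is parallel, hence closed. Its kernel $V^\perp$ defines a flat Lorentz foliation of nullity $1$, with screen bundle $\cE=V^\perp/\R V$.

For $X,Y\in V^\perp$, the skew-adjoint operator $R(X,Y)$ vanishes on the hyperplane $V^\perp$, and is therefore zero:
\begin{equation}\label{eq:R}
R(X,Y)=0\qquad (X,Y\in V^\perp).
\end{equation}
By pair symmetry, $g(R(\cdot,\cdot)X,Y)=0$ for $X,Y\in V^\perp$. So the connection induced on $\cE$ is flat over all of $M$, and not only along the leaves.

Choose a vector $W$ with $\eta(W)=1$. By \eqref{eq:R}, the tensor $R$ is determined by the symmetric form $g(R(X,W)W,Y)$ on $V^\perp$. This form does not depend on $W$, and it descends to $\cE$. We call the corresponding self-adjoint endomorphism $S$ of $\cE$ the \emph{Jacobi operator}. Replacing $V$ by $\mu V$ replaces $S$ by $\mu^{-2}S$.

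\section{Geometry of the leaves}\label{sec:leaves}

A \emph{lightlike slab} is a subset of $E$ of the form $\{p: m_-<\la\ell,p\ra<m_+\}$, where $\ell$ is lightlike and $-\infty\le m_-<m_+\le+\infty$. This includes half-spaces and $E$ itself. The aim of this section is to prove:

\begin{pr}\label{prop:leaves}
Let $L$ be the universal cover of a leaf of a flat Lorentz foliation of nullity $k$ on a compact manifold. Then the map \eqref{eq:leafdev} is a diffeomorphism onto $\Omega\times\R^k$, where $\Omega$ is a lightlike slab.
\end{pr}

\subsection{Strategy of the proof}
For a compact leaf and $k=0$, the proposition is due to Carri\`ere \cite{Car}. His argument uses that the linear holonomy has discompacity one and that the deck group acts properly. In our situation the first property can fail on $L$, and the second can fail on the quotient of $L$ by the radical.

We therefore use no group action. From compactness we keep only a \emph{continuous} field of ellipsoids of a fixed size on which the exponential map is defined. Injectivity will follow because projection along a timelike direction does not shorten spacelike vectors. The same inequality underlies the classical fact that complete spacelike hypersurfaces of $E$ are graphs (see for example \cite{Bar}). Letting the ellipsoids degenerate at a boundary point, as we do in Lemma \ref{lem:support}, is Carri\`ere's idea.

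\subsection{Uniform flat Lorentz manifolds}
Let $Y$ be a connected manifold and $\dev:Y\to E$ a local diffeomorphism. For $y\in Y$ and $\xi\in E$, we write $y+\xi$ for the endpoint of the lift, starting at $y$, of the segment from $\dev(y)$ to $\dev(y)+\xi$, when this lift exists. This is the exponential map of $Y$, so it is continuous on its domain.

\begin{defi}
We call $(Y,\dev)$ \emph{uniform} if there are $r>0$ and a continuous map $T:Y\to\HH$ such that $y+\xi$ is defined whenever $|\xi|_{T(y)}\le r$.
\end{defi}

\begin{pr}\label{prop:uniform}
If $(Y,\dev)$ is uniform, then $\dev$ is a diffeomorphism onto a lightlike slab.
\end{pr}

We fix $r$ and $T$ as in the definition, and put $\Omega=\dev(Y)$.

\begin{lemma}\label{lem:lines}
The map $\dev$ is injective, and $\Omega$ meets every timelike line in a nonempty interval.
\end{lemma}

\begin{proof}
Let $\Delta$ be a line with direction $e\in\HH$. Let $\pi:E\to e^\perp$ be the orthogonal projection, so that $\Delta=\pi^{-1}(a)$ for some $a\in e^\perp$. Put $f=\pi\circ\dev$. For $y\in Y$ and $w\in e^\perp$, set
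\[
\xi(y,w)=w-\frac{\la w,T(y)\ra}{\la e,T(y)\ra}\,e .
\]
This vector is orthogonal to $T(y)$, so
\[
|\xi(y,w)|_{T(y)}^2=\la\xi(y,w),\xi(y,w)\ra\le\la w,w\ra=|w|_e^2 .
\]
Hence $\Phi_w(y)=y+\xi(y,w)$ is defined for all $y\in Y$ and $|w|_e\le r$, and is continuous in $(y,w)$. It satisfies $f(\Phi_w(y))=f(y)+w$ and $\Phi_0(y)=y$.

For an integer $j\geq1$, let $Y_j=\{y:|a-f(y)|_e\le jr\}$. The map
\[
y\longmapsto (\Phi_w)^j(y),\qquad\text{where } w=\frac{a-f(y)}{j},
\]
is a continuous retraction of $Y_j$ onto $f^{-1}(a)=\dev^{-1}(\Delta)$. In particular $\dev^{-1}(\Delta)$ is nonempty. Any two of its points are joined by a path in $Y$. This path lies in some $Y_j$, and retracting it shows that $\dev^{-1}(\Delta)$ is connected.

So $\dev$ restricts to a local diffeomorphism from a connected one-dimensional manifold to $\Delta\cong\R$. Such a map is injective, and its image is an interval. Since every point of $E$ lies on a timelike line, $\dev$ is injective.
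\end{proof}

From now on we identify $Y$ with $\Omega$. Uniformity then gives
\begin{equation}\label{eq:ellipsoid}
q\in\Omega,\quad |\xi|_{T(q)}\le r\quad\Longrightarrow\quad q+\xi\in\Omega .
\end{equation}
Define $F^\pm=\{p\in E: I^\pm(p)\cap\Omega=\varnothing\}$. Note that $I^+(p)\subset F^+$ for every $p\in F^+$.

\begin{lemma}\label{lem:partition}
The sets $F^\pm$ are closed, and $E$ is the disjoint union of $F^-$, $\Omega$ and $F^+$.
\end{lemma}

\begin{proof}
The complement of $F^\pm$ is the open set $\bigcup_{q\in\Omega}I^\mp(q)$, and it contains $\Omega$ because $\Omega$ is open. Let $p\notin\Omega$. The two sets
\[
\{e\in\HH:(p\pm\R_{>0}\,e)\cap\Omega\neq\varnothing\}
\]
are open. By Lemma \ref{lem:lines} they are disjoint and cover $\HH$. As $\HH$ is connected, exactly one of them is empty. So $p$ lies in exactly one of $F^+$ and $F^-$.
\end{proof}

\begin{lemma}\label{lem:unbounded}
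If $F^+\neq\varnothing$ and $e\in\HH$, then $\la e,\cdot\ra$ is not bounded above on $F^+$.
\end{lemma}

\begin{proof}
Suppose it is bounded above, and take $p_0\in F^+$. Then $F^+\cap J^-(p_0)$ is compact. Let $p$ be a point of this set at which $\la e,\cdot\ra$ is maximal. Since $\la e,q-p\ra>0$ for $q\in J^-(p)\setminus\{p\}$, we have $F^+\cap J^-(p)=\{p\}$.

For $0<\varepsilon\le r$, consider the closed $(n-1)$-dimensional ball
\[
B=\{q\in J^-(p):\la e,q-p\ra=\varepsilon\}.
\]
It misses $F^+$. For small $\varepsilon$ it also misses $F^-$, which is closed and does not contain $p$. Then $B\subset\Omega$, and we can define a continuous map $B\to B$ by
\[
q\longmapsto p-s(q)T(q),\qquad s(q)=\frac{\varepsilon}{|\la e,T(q)\ra|}\le\varepsilon .
\]
By Brouwer's theorem it has a fixed point $q$. So $p=q+s(q)T(q)$, which lies in $\Omega$ by \eqref{eq:ellipsoid}. This contradicts $p\in F^+$.
\end{proof}

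\begin{lemma}\label{lem:support}
For each $p\in\partial F^+$ there is a future lightlike vector $\ell$ such that $\la\ell,q\ra\le\la\ell,p\ra$ for all $q\in F^+$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:partition} there are points $q_i\in\Omega$ converging to $p$. Put $T_i=T(q_i)$. Since $p\notin\Omega$, \eqref{eq:ellipsoid} gives $|p-q_i|_{T_i}>r$, so $\|T_i\|\to\infty$. Along a subsequence, $T_i/\|T_i\|$ converges to a future lightlike vector $\ell$. For fixed $t\in\R$ and large $i$, \eqref{eq:ellipsoid} gives $q_i+tT_i/\|T_i\|\in\Omega$. Hence $p+\R\ell\subset\overline\Omega$.

Suppose that $\la\ell,q-p\ra>0$, and put $\zeta=p+t\ell-q$. Then $\la\zeta,\ell\ra<0$, and
\[
\la\zeta,\zeta\ra=\la p-q,p-q\ra-2t\la\ell,q-p\ra<0
\]
for large $t$. So $\zeta$ is future timelike. The open set $I^+(q)$ therefore meets $\overline\Omega$, hence $\Omega$, and $q\notin F^+$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:uniform}]
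Suppose that $F^+\neq\varnothing$. Since $F^+\neq E$, its boundary is nonempty. If Lemma \ref{lem:support} gave two non-proportional vectors, their sum would be future timelike, and its product with points of $F^+$ would be bounded above. This is excluded by Lemma \ref{lem:unbounded}. So one vector $\ell$ serves for all boundary points.

Let $m=\max_{F^+}\la\ell,\cdot\ra$. Then $\partial F^+\subset\{\la\ell,\cdot\ra=m\}$. The connected set $\{\la\ell,\cdot\ra<m\}$ misses $\partial F^+$, and it meets $F^+$ because $F^+$ has interior points. It follows that $F^+=\{\la\ell,\cdot\ra\le m\}$.

Reversing the time orientation, we see that $F^-$ is also empty or a closed half-space with lightlike boundary. Disjoint half-spaces have parallel boundaries, so $\Omega$ is a lightlike slab.
\end{proof}

\subsection{The leaves are uniform modulo the radical}

\begin{proof}[Proof of Proposition \ref{prop:leaves}]
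The fields $V_i$ commute, and they are complete because $M$ is compact. They define an action $(w,p)\mapsto w\cdot p$ of $\R^k$ on $L$, with $x(w\cdot p)=x(p)$ and $v(w\cdot p)=v(p)+w$. Put $Y=v^{-1}(0)$ and $\dev=x|_Y$. The map $(y,w)\mapsto w\cdot y$ is a diffeomorphism $Y\times\R^k\to L$, and it identifies $(x,v)$ with $\dev\times\mathrm{id}$. So $Y$ is connected and $\dev$ is a local diffeomorphism. By Proposition \ref{prop:uniform}, it suffices to show that $(Y,\dev)$ is uniform.

On $M$, choose a complement $\mathcal S$ of $\mathcal R$ in $T\FF$ and a timelike line subbundle $\mathcal T\subset\mathcal S$. For the latter one can take the negative eigenline of $h|_{\mathcal S}$ with respect to any Euclidean bundle metric. Reversing the sign of $h$ on $\mathcal T$ defines a Euclidean norm on $\mathcal S$. By compactness there is $r>0$ such that every leafwise geodesic whose initial vector lies in $\mathcal S$ and has norm at most $r$ is defined on $[0,1]$.

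For $y\in Y$, let $T(y)\in\HH$ be the vector spanning $dx(\mathcal T_y)$. The map $T$ is continuous, and $dx$ is an isometry from $\mathcal S_y$ to $(E,|\cdot|_{T(y)})$. Let $|\xi|_{T(y)}\le r$. Take $X\in\mathcal S_y$ with $dx(X)=\xi$, and let $c:[0,1]\to L$ be the geodesic with $\dot c(0)=X$. The path $s\mapsto(-s\,dv(X))\cdot c(s)$ lies in $Y$ and lifts $s\mapsto\dev(y)+s\xi$. Hence $y+\xi$ is defined.
\end{proof}

\section{Completeness of the leaves}\label{sec:complete}

Flat Lorentz foliations of compact manifolds can have incomplete leaves \cite{HM}. We show that this is prevented by two conditions, both of which hold for pp-waves.

\begin{theorem}\label{thm:foliated}
Let $\FF$ be a flat Lorentz foliation of nullity $k$ on a compact manifold $M$. Assume that
\begin{itemize}
\item[(a)] $T\FF$ is the kernel of a nowhere vanishing closed one-form $\eta$;
\item[(b)] the leafwise connection on $\cE$ extends to a flat connection over $M$ which preserves $h$.
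\end{itemize}
Then all leaves of $\FF$ are complete.
\end{theorem}

We may pass to finite covers. So we assume that the holonomy of $\cE$ lies in $\mathrm{SO}^\circ(1,n-1)$. Let $\Gamma=\pi_1(M)$.

\subsection{A developing pair}\label{sub:pair}
On the universal cover $\M$ write $\eta=du$. Then $u\circ\gamma=u+c_\gamma$ for a homomorphism $c:\Gamma\to\R$. Choose a vector field $W$ on $M$ with $\eta(W)=1$. As in \cite{LS,H}, its lift is complete, and its flow identifies $\M$ with $\R\times u^{-1}(0)$. So each level $L_s=u^{-1}(s)$, $s\in\R$, is connected and simply connected. These levels are the universal covers of the leaves.

By (b), the lift of $\cE$ has a parallel isometric trivialization. This gives an $E$-valued one-form $\theta$ along the leaves, which is leafwise parallel and has kernel $\mathcal R$. It satisfies $\gamma^*\theta=A_\gamma\theta$ for a homomorphism $A:\Gamma\to\mathrm{SO}^\circ(1,n-1)$.

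Fix an integral curve of $W$ in $\M$. Along it, choose smoothly an $\R^k$-valued form $\nu$ on $T\FF$ with $\nu_i(V_j)=\delta_{ij}$, and extend $\nu$ to each $L_s$ by parallel transport. The forms $\theta$ and $\nu$ are closed on each $L_s$. Let $x$ and $v$ be their leafwise primitives which vanish on the chosen curve. Then
\[
D=(u,x,v):\M\to\R\times E\times\R^k
\]
is a local diffeomorphism, and on each $L_s$ it restricts to a developing map \eqref{eq:leafdev}.

The form $\gamma^*\nu-\nu$ is leafwise parallel and vanishes on $\mathcal R$, so it equals $B_\gamma(u)\theta$ for a linear map $B_\gamma(u):E\to\R^k$. Thus $D\circ\gamma=\rho(\gamma)\circ D$, where
\begin{equation}\label{eq:rho}
\rho(\gamma)(u,x,v)=\bigl(u+c_\gamma,\ A_\gamma x+b_\gamma(u),\ v+B_\gamma(u)x+w_\gamma(u)\bigr)
\end{equation}
and $b_\gamma,B_\gamma,w_\gamma$ are smooth on $\R$. A map of this form is determined by its restriction to $D(\M)$, so $\rho$ is an action of $\Gamma$. It is affine on each slice $\{u=s\}$, and it preserves the standard volume form $\vol$.

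The next lemma adapts the argument behind Fact \ref{fact:GH} to this action.

\begin{lemma}\label{lem:volume}
Let $\ell\in E$ be nonzero and let $\phi:\R\to\R$ be smooth. Then the hypersurface $\Sigma=\{\la\ell,x\ra=\phi(u)\}$ is not $\rho(\Gamma)$-invariant.
\end{lemma}

\begin{proof}
Suppose it is invariant. Choose $\ell'\in E$ with $\la\ell,\ell'\ra=1$, and define $\sigma_0:\M\to\Sigma$ by $\sigma_0=(u,\phi(u)\ell',0)$. Choose a smooth compactly supported function $\chi\geq0$ on $\M$ with $\sum_\gamma\chi(\gamma^{-1}p)=1$ for all $p$. Set
\[
\sigma(p)=\sum_{\gamma\in\Gamma}\chi(\gamma^{-1}p)\,\rho(\gamma)\sigma_0(\gamma^{-1}p).
\]
This is a barycenter of points of the affine subspace $\Sigma\cap\{u=u(p)\}$, so $\sigma(p)$ lies in that subspace. Since $\rho$ is affine on slices, the maps $D_t=(1-t)D+t\sigma$ are all $\rho$-equivariant.

The pullback of $\vol$ by this homotopy therefore descends to a closed form on $M\times[0,1]$. On $M\times\{0\}$ it restricts to a volume form, because $D$ is a local diffeomorphism. On $M\times\{1\}$ it restricts to zero, because $\sigma$ takes values in a hypersurface. This contradicts Stokes's theorem.
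\end{proof}

By Proposition \ref{prop:leaves}, $D$ maps each $L_s$ bijectively onto $\{s\}\times\Omega_s\times\R^k$, where $\Omega_s$ is a lightlike slab. To prove Theorem \ref{thm:foliated}, suppose that some $\Omega_s$ differs from $E$. After adding a constant to $u$, we may assume that
\[
\Omega_0=\{m_-<\la\ell,\cdot\ra<m_+\},
\]
where at least one of $m_\pm$ is finite. Let $m$ be a finite one.

Let $\Gamma_1=\ker c$. It is a normal subgroup containing $[\Gamma,\Gamma]$. For $\gamma\in\Gamma_1$, the map $x\mapsto A_\gamma x+b_\gamma(0)$ preserves $\Omega_0$. So $A_\gamma\ell$ is a multiple of $\ell$, and the factor is positive because $A_\gamma$ preserves the time orientation. The induced affine map of the coordinate $\la\ell,x\ra$ is thus increasing and preserves $(m_-,m_+)$. Hence it fixes $m$, and
\begin{equation}\label{eq:fixed}
\rho(\Gamma_1)\ \text{ preserves }\ \{u=0,\ \la\ell,x\ra=m\}.
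\end{equation}
The group $\Lambda=c(\Gamma)$ is either discrete or dense in $\R$. We reach a contradiction in both cases.

\subsection{Closed leaves}
If $\Lambda$ is discrete, then $\Gamma_1\backslash L_0$ is a fiber of the map $M\to\R/\Lambda$ induced by $u$. It is a compact flat affine manifold with parallel volume, so \eqref{eq:fixed} contradicts Fact \ref{fact:GH}.

\subsection{Dense leaves}
Assume now that $\Lambda$ is dense. We have no information on how $\Omega_s$ varies with $s$. We use the holonomy instead to construct a smooth invariant hypersurface.

\begin{lemma}\label{lem:contract}
There is a sequence $\gamma_i\in\Gamma$ such that $c_{\gamma_i}$ is bounded and $A_{\gamma_i}\ell\to0$.
\end{lemma}

\begin{proof}
Let $K\subset\M$ be compact with $\Gamma K=\M$. Since $D(\M)$ is open, there is $\varepsilon>0$ such that $x(q)+\xi\in\Omega_{u(q)}$ for all $q\in K$ and $\|\xi\|\le\varepsilon$. Choose $p_i\in L_0$ with $\la\ell,x(p_i)\ra\to m$, and $\gamma_i$ with $\gamma_ip_i\in K$. Then $c_{\gamma_i}=u(\gamma_ip_i)$ is bounded.

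By \eqref{eq:rho}, we have $x(p_i)+A_{\gamma_i}^{-1}\xi\in\Omega_0$ for $\|\xi\|\le\varepsilon$. This means that $\la\ell,x(p_i)\ra+\la A_{\gamma_i}\ell,\xi\ra\in(m_-,m_+)$ for all such $\xi$. Therefore
\[
\varepsilon\|A_{\gamma_i}\ell\|\le|\la\ell,x(p_i)\ra-m|\to0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:orbit}
The orbit of the line $\R\ell$ under $A(\Gamma)$ has at most two elements.
\end{lemma}

\begin{proof}
Suppose it has at least three. Since $\Gamma_1$ is normal, each $\gamma\in\Gamma_1$ preserves every line of the orbit, and acts on it by a positive scalar. Distinct lightlike lines are never orthogonal, so the scalars on any two distinct lines have product $1$. With three lines or more, this forces all scalars to be $1$.

So $\Gamma_1$ acts trivially on the span of the orbit, and $\Gamma$ acts on this span through an abelian group. For $\delta\in\Gamma$ and $\gamma_i$ as in Lemma \ref{lem:contract}, we get
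\[
\la\ell,A_\delta\ell\ra=\la A_{\gamma_i}\ell,A_{\gamma_i}A_\delta\ell\ra=\la A_{\gamma_i}\ell,A_\delta A_{\gamma_i}\ell\ra\longrightarrow0 .
\]
Hence $A_\delta\ell\in\R\ell$ for every $\delta$, a contradiction.
\end{proof}

Pass to a cover of degree at most two, so that $A(\Gamma)$ preserves $\R\ell$. This does not change $\M$ or $D$. The new group $\Lambda$ is still dense, and \eqref{eq:fixed} and Lemma \ref{lem:contract} hold for the new group $\Gamma$.

Write $A_\gamma\ell=e^{-\alpha_\gamma}\ell$, where $\alpha:\Gamma\to\R$ is a homomorphism. By Lemma \ref{lem:contract},
\begin{equation}\label{eq:alpha}
\alpha\ \text{ is not a multiple of }\ c.
\end{equation}
Put $z=\la\ell,x\ra$. The action \eqref{eq:rho} induces the following action on the $(u,z)$-plane:
\[
\gamma\cdot(u,z)=\bigl(u+c_\gamma,\ e^{\alpha_\gamma}z+f_\gamma(u)\bigr),\qquad f_\gamma=\la\ell,b_\gamma\ra .
\]

\begin{lemma}\label{lem:graph}
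This action preserves the graph of a smooth function $\phi:\R\to\R$.
\end{lemma}

\begin{proof}
Let $O$ be the orbit of $(0,m)$. Its projection to the $u$-axis is the dense set $\Lambda$. By \eqref{eq:fixed} and normality, $\Gamma_1$ fixes every point of $O$. We distinguish two cases.

\medskip
\noindent\textbf{Case 1: $\alpha_\gamma\neq0$ for some $\gamma\in\Gamma_1$.} The fixed set of $\gamma$ is the graph of the smooth function $\phi=f_\gamma/(1-e^{\alpha_\gamma})$. This graph contains $O$ as a dense subset. So it equals $\overline O$, which is invariant.

\medskip
\noindent\textbf{Case 2: $\alpha$ vanishes on $\Gamma_1$.} For $\gamma\in\Gamma_1$, the function $f_\gamma$ vanishes on $\Lambda$, hence everywhere. So the action factors through $\Gamma/\Gamma_1\cong\Lambda$. This group is finitely generated and torsion-free abelian, and we identify it with $\Z^d$. Extend $c$ and $\alpha$ to linear forms on $\R^d$.

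The group $\Z^d$ acts on $\R^d\times\R$ by $j\cdot(t,z)=(t+j,\ e^{\alpha(j)}z+f_j(c(t)))$. The quotient is a bundle of affine lines over the torus $\R^d/\Z^d$, and a partition of unity gives a smooth section. In other words, there is a smooth function $\psi:\R^d\to\R$ such that
\begin{equation}\label{eq:psi}
\psi(t+j)=e^{\alpha(j)}\psi(t)+f_j(c(t))\qquad(t\in\R^d,\ j\in\Z^d).
\end{equation}
Differentiating along $w\in\ker c\subset\R^d$, we find that $\partial_w\psi=e^{\alpha}P_w$, where $P_w$ is smooth and $\Z^d$-periodic.

By \eqref{eq:alpha} there is $w_0\in\R^d$ with $c(w_0)=0$ and $\alpha(w_0)=-1$. Define
\[
\Psi(t)=\lim_{\tau\to+\infty}\psi(t+\tau w_0)=\psi(t)+e^{\alpha(t)}\int_0^\infty e^{-\tau}P_{w_0}(t+\tau w_0)\,d\tau .
\]
All derivatives of $P_{w_0}$ are bounded, so the convergence is locally uniform together with all derivatives. Hence $\Psi$ is smooth, and for $w\in\ker c$,
\[
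\partial_w\Psi(t)=\lim_{\tau\to+\infty}e^{\alpha(t)-\tau}P_w(t+\tau w_0)=0 .
\]
Thus $\Psi=\phi\circ c$ for a smooth function $\phi:\R\to\R$. Finally, replace $t$ by $t+\tau w_0$ in \eqref{eq:psi} and let $\tau\to+\infty$. This gives $\phi(u+c(j))=e^{\alpha(j)}\phi(u)+f_j(u)$ for all $u$ and $j$, so the graph of $\phi$ is invariant.
\end{proof}

By Lemma \ref{lem:graph}, the hypersurface $\{\la\ell,x\ra=\phi(u)\}$ is $\rho(\Gamma)$-invariant. This contradicts Lemma \ref{lem:volume}.

\subsection{Summary}
Both cases are impossible, so $\Omega_s=E$ for every $s\in\R$. This proves Theorem \ref{thm:foliated}, together with the following.

\begin{cor}\label{cor:diffeo}
Under the hypotheses of Theorem \ref{thm:foliated}, the map $D:\M\to\R\times E\times\R^k$ is a diffeomorphism.
\end{cor}

\section{Completeness results}\label{sec:proofs}

\subsection{Flat affine manifolds}

\begin{proof}[Proof of Theorem \ref{thm:markus}]
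If the linear holonomy of $N$ lies in the first group, then that of $N\times\R/\Z$ lies in the second, and completeness of the product implies completeness of $N$. So it suffices to treat the second group.

In coordinates $(v,x,u)\in\R^k\times E\times\R$, this group preserves the form $du$, the fields $\partial_{v_i}$, and the restriction of $\la dx,dx\ra$ to $\ker du$. These objects define a flat Lorentz foliation of nullity $k$ on $N$ which satisfies (a). Condition (b) holds because $\cE$ is a quotient of two parallel subbundles of the flat bundle $TN$.

The $u$-component of the affine developing map is a primitive of $\eta$. By Subsection \ref{sub:pair} it is surjective, and its levels are the universal covers of the leaves. By Theorem \ref{thm:foliated}, each level develops bijectively onto the corresponding hyperplane. Hence the developing map is bijective.
\end{proof}

\subsection{Plane waves}
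In Lorentz signature, the global normal form \eqref{eq:brinkmann} is due to Leistner and Schliebner \cite{LS}. Here it follows from Corollary \ref{cor:diffeo} by a short computation.

\begin{proof}[Proof of Theorem \ref{thm:plane}]
(1) By Subsection \ref{sub:curv}, the foliation tangent to $V^\perp$ satisfies (a) and (b). So its leaves are complete, and $(u,x,v)$ are global coordinates on $\M$ with range $\R\times E\times\R$. In these coordinates $V=\partial_v$ and
\[
g=2\,du\,dv+\la dx,dx\ra+2\sum_iP_i\,dx_i\,du+H_0\,du^2 .
\]
The coefficients do not depend on $v$, since $V$ is Killing. The fields $\partial_i=\partial/\partial x_i$ are parallel along the leaves, and their classes in $\cE$ are parallel over $\M$. Therefore
\[
0=2g(\nabla_{\partial_i}\partial_j,\partial_u)=\partial_iP_j+\partial_jP_i,\qquad
0=2g(\nabla_{\partial_u}\partial_i,\partial_j)=\partial_iP_j-\partial_jP_i .
\]
So each $P_i$ depends only on $u$. Replacing $v$ by $v+\sum_iP_i(u)x_i$ gives \eqref{eq:brinkmann}, with $H=H_0-2\sum_iP_i'(u)x_i$.

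(2) For the metric \eqref{eq:brinkmann}, the only covariant derivatives of coordinate fields that can be nonzero are
\[
\nabla_{\partial_i}\partial_u=\nabla_{\partial_u}\partial_i=\tfrac12(\partial_iH)\,\partial_v,\qquad
\nabla_{\partial_u}\partial_u=\tfrac12(\partial_uH)\,\partial_v-\tfrac12\grad_xH,
\]
where $\grad_x$ is the gradient in $E$. It follows that
\[
(\nabla_{\partial_j}R)(\partial_i,\partial_u)\partial_u=-\tfrac12\,\partial_j\partial_i\grad_xH .
\]
For a plane wave this vanishes. So $\frac12\grad_xH=Q(u)x+q(u)$, with $Q$ and $q$ smooth on $\R$. The geodesic equations become
\[
\ddot u=0,\qquad \ddot x=\dot u^2\bigl(Q(u)x+q(u)\bigr),\qquad
\ddot v=-\tfrac12\dot u^2\,\partial_uH-\dot u\sum_i(\partial_iH)\,\dot x_i .
\]
The function $u$ is affine in the parameter. The equation for $x$ is then linear with coefficients defined on $\R$, so its solutions are defined on $\R$. Finally, $v$ is obtained by integrating twice. Hence all geodesics are complete.
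\end{proof}

\subsection{Locally symmetric pp-waves}
To apply Theorem \ref{thm:plane} we need $V$ to be defined on a finite cover of $M$. The next lemma provides this; compare \cite[Section 3]{H} for the rank $1$ case.

\begin{lemma}\label{lem:jacobi}
Let $(\X,g,V)$ be a simply connected symmetric pp-wave of signature $(2,n)$, with Jacobi operator $S$.
\begin{enumerate}
\item If $\X$ has rank $1$, then $S$ is not nilpotent.
\item If $S$ is not nilpotent, then every isometry of $\X$ maps $V$ to $\pm V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $S$ is nilpotent. Then $\ker S$ contains a lightlike vector. This is clear if $S=0$. Otherwise, take a nonzero vector of $\ker S\cap\operatorname{im}S$, and use that $S$ is self-adjoint. Lift this vector to $U\in V^\perp$ at some point. By Subsection \ref{sub:curv}, all curvature operators annihilate $U$. These operators span the holonomy algebra of the symmetric space $\X$. Since $\X$ is simply connected, $U$ extends to a parallel lightlike field, which is not proportional to $V$.

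(2) The image $V'$ of $V$ under an isometry is parallel and lightlike, and \eqref{eq:R} holds for $V'^\perp$. Suppose that $V'$ is not proportional to $V$.

If $g(V,V')\neq0$, compute $S$ with $W$ proportional to $V'$. This gives $S=0$. If $g(V,V')=0$, then $V'$ defines a lightlike vector $\ell\in\cE$, and we compute $S$ with $W\in V'^\perp$. Then $R(X,W)=0$ for $X\in V^\perp\cap V'^\perp$, so $S$ vanishes on $\ell^\perp$. Hence $\operatorname{im}S\subset\R\ell\subset\ell^\perp$ and $S^2=0$. Both cases are excluded by the hypothesis.

So $V'=\mu V$ for a constant $\mu$. The operator $S$ is parallel, so its spectral radius is a positive constant. The isometry conjugates $S$ to $\mu^{-2}S$, and therefore $\mu^2=1$.
\end{proof}

\begin{cor}\label{cor:nonnilpotent}
Let $\X$ be as above, with $S$ not nilpotent. Then every compact manifold $M$ locally isometric to $\X$ is geodesically complete.
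\end{cor}

\begin{proof}
Isometries between connected open subsets of $\X$ extend to $\X$, so $M$ is an $(\Isom(\X),\X)$-manifold. By Lemma \ref{lem:jacobi}(2), $V$ is defined on a cover of $M$ of degree at most two. This cover is a compact plane wave, since $\nabla R=0$. Theorem \ref{thm:plane} applies.
\end{proof}

\subsection{Application in dimension $4$}
It remains to consider nilpotent Jacobi operators when $n=2$. The corresponding non-flat spaces have no compact quotients, by Kath and Lyko \cite{KL}. We show that they have no compact models at all, because the volume form of a model is exact. Obstructions of this kind go back to Benoist and Labourie \cite{BL}.

\begin{pr}\label{prop:rank2}
Let $\X$ be a non-flat symmetric pp-wave of signature $(2,2)$ with nilpotent Jacobi operator. No compact manifold is locally isometric to $\X$.
\end{pr}

\begin{proof}
Suppose that $M$ is such a manifold. A nonzero nilpotent self-adjoint operator of $\R^{1,1}$ has the form $\pm\la\ell,\cdot\ra\ell$ with $\ell$ lightlike. At a point, lift $\ell$ to $U\in V^\perp$ and put $\omega=g(V,\cdot)\wedge g(U,\cdot)$. By Subsection \ref{sub:curv}, the $(0,4)$ curvature tensor is $\pm\,\omega\otimes\omega$. So $\omega$ is determined by $R$ up to sign. After passing to a cover of degree at most two, it is a parallel two-form on $M$.

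The plane spanned by $V$ and $U$ is totally isotropic, so $\omega$ is self-dual for exactly one orientation, which we fix. Let $\vol_g$ be the volume form. In signature $(2,2)$, the self-dual two-forms, viewed as skew-adjoint operators, form a bundle of Lie algebras isomorphic to $\mathfrak{sl}_2(\R)$. The product defined by $\beta\wedge\beta'=(\beta\cdot\beta')\vol_g$ is a nonzero constant multiple of the Killing form, and $\omega\cdot\omega=0$.

Choose a self-dual form $\omega'$ with $\omega\cdot\omega'=1$. Subtracting a multiple of $\omega$, we arrange that $\omega'\cdot\omega'=0$. Then $\kappa=[\omega,\omega']$ is orthogonal to $\omega$ and $\omega'$, and $\kappa\cdot\kappa$ is a nonzero constant. Moreover $[\omega,\kappa]$ is a nonzero constant multiple of $\omega$. Differentiating the products of the frame $(\omega,\kappa,\omega')$, and using $\nabla\omega=0$, we find a one-form $\zeta$ on $M$ such that
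\[
\nabla\kappa=\zeta\otimes\omega,\qquad \nabla\omega'=-\frac{1}{\kappa\cdot\kappa}\,\zeta\otimes\kappa .
\]
The second equation gives $\zeta\wedge d\omega'=0$. The first gives $R(X,Y)\kappa=d\zeta(X,Y)\,\omega$. On the other hand, $R(X,Y)\kappa=\pm\,\omega(X,Y)[\omega,\kappa]$. So $d\zeta=a\,\omega$ for a constant $a\neq0$, and
\[
d(\zeta\wedge\omega')=a\,\omega\wedge\omega'=a\vol_g .
\]
This is impossible on a compact manifold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:symmetric}]
If the model has rank $1$, its Jacobi operator is not nilpotent by Lemma \ref{lem:jacobi}(1). If $n=2$ and the model is not flat, the same holds by Proposition \ref{prop:rank2}. In both cases Corollary \ref{cor:nonnilpotent} shows that $M$ is geodesically complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} S. Allout and M. Hanounah, \emph{Completeness of compact locally symmetric Lorentz manifolds}, arXiv:2503.07843.

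\bibitem{Bar} T. Barbot, \emph{Globally hyperbolic flat spacetimes}, arXiv:math/0402257.

\bibitem{BL} Y. Benoist and F. Labourie, \emph{Sur les espaces homog\`enes mod\`eles de vari\'et\'es compactes}, Publ. Math. IH\'ES 76 (1992), 99--109.

\bibitem{Car} Y. Carri\`ere, \emph{Autour de la conjecture de L. Markus sur les vari\'et\'es affines}, Invent. Math. 95 (1989), 615--628.

\bibitem{DGH1} F. Diaf, B. Galiay and M. Hanounah, \emph{Completeness of closed Kleinian flat pseudo-Riemannian manifolds of signature $(2,2)$}, arXiv:2601.01276.

\bibitem{DGH2} F. Diaf, B. Galiay and M. Hanounah, \emph{On divisible domains of the flat affine space with parallel volume}, arXiv:2611.19331.

\bibitem{GH} W. Goldman and M. Hirsch, \emph{The radiance obstruction and parallel forms on affine manifolds}, Trans. Amer. Math. Soc. 286 (1984), 629--649.

\bibitem{H} M. Hanounah, \emph{On completeness of certain locally symmetric pseudo-Riemannian manifolds of signature $(2,2)$}, arXiv:2506.13924.

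\bibitem{H3} M. Hanounah, \emph{On compact affine flat three-manifolds with parallel volume}, as cited in \cite{DGH2}.

\bibitem{HM} M. Hanounah and L. Mehidi, \emph{On completeness of foliated structures, and null Killing fields}, arXiv:2403.15722.

\bibitem{KL} I. Kath and M. Lyko, \emph{Pseudo-Riemannian symmetric spaces of signature $(2,2)$}, arXiv:2405.00501.

\bibitem{Kli} B. Klingler, \emph{Compl\'etude des vari\'et\'es lorentziennes \`a courbure constante}, Math. Ann. 306 (1996), 353--370.

\bibitem{LS} T. Leistner and D. Schliebner, \emph{Completeness of compact Lorentzian manifolds with abelian holonomy}, Math. Ann. 364 (2016), 1469--1503.

\bibitem{MZ} L. Mehidi and A. Zeghib, \emph{On completeness and dynamics of compact Brinkmann spacetimes}, arXiv preprint, 2022.

\bibitem{Tho} N. Tholozan, \emph{Sur la compl\'etude de certaines vari\'et\'es pseudo-riemanniennes localement sym\'etriques}, Ann. Inst. Fourier 65 (2015), 1921--1952.

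\bibitem{Tom} G. Tomanov, \emph{Properly discontinuous group actions on affine homogeneous spaces}, arXiv:1507.08179.

\end{thebibliography}

\end{document}
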